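\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Strong Targeted Controllability of Systems on Graphs: Exact Conditions and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies leader-follower networks in which only a given set of target vertices has to be steered. Such a network is strongly targeted controllable if the targets can be steered whatever the nonzero edge weights are. We determine to what extent this property has an exact graph-theoretic description. If the weights may vary smoothly in time, it is characterized by a new color change rule that runs in polynomial time. If the weights are constant, deciding it is complete for the universal theory of the reals, already for one leader and one target, and also for undirected consensus networks with two targets. In that case no exact condition has efficiently checkable certificates unless $\mathrm{NP}=\mathrm{coNP}$. We also give exact conditions for time-varying consensus networks, and for strong structural controllability of undirected consensus networks with constant weights.
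\end{abstract}

\section{Introduction}

In a large network one usually knows which agents interact, but not how strongly. It is therefore natural to ask which control properties follow from the network graph alone. The standard model is
\[
\dot x=Ax+Bu,
\]
where the off-diagonal entries of $A$ are the edge weights and $B$ selects the vertices that receive an input, the leaders. Weak structural controllability \cite{Lin} asks for controllability for some choice of the weights, and strong structural controllability \cite{MY} for all choices. The latter has a complete description: it holds if and only if the leaders form a zero forcing set \cite{MZC}. Three lines of research start from this result.

The first concerns \emph{targets}. Often only some of the vertices have to be steered \cite{Gao}. The corresponding strong property was introduced in \cite{MCT}, together with sufficient conditions in terms of zero forcing. In \cite{WCT}, a sufficient condition and a different necessary condition were obtained for the subclass of distance-information preserving matrices. A further sufficient condition, based on products of pattern matrices, was given in \cite{Shali}. To our knowledge, neither an exact condition nor the complexity of the problem has been determined.

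The second concerns \emph{constraints on the weights}. Jia, Trentelman, Baar and Camlibel \cite{JTBC} gave sufficient conditions for colored graphs, in which prescribed weights coincide. Among the problems they leave open are linear relations between the entries of $A$, and strong targeted controllability. The most common linear relation is that of consensus networks, where $-A$ is a weighted Laplacian. For these, lower bounds on the controllable dimension are available \cite{ZCC,YAE,YSAK}. For prescribed signs without row sum constraints we refer to \cite{Tsa,HRS,MHMsigned}.

The third concerns \emph{time-varying weights}, which arise for instance when a nonlinear network is linearized along a trajectory. Here controllability of the full state has been characterized in \cite{RHS}, see also \cite{MHMtv}.

The present paper settles the problem of the first line, and the answer turns out to depend on the third. Its contributions are the following.
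\begin{enumerate}
\item We introduce a color change rule with finitely many shades between white and black. It gives a necessary and sufficient condition for strong targeted controllability under smoothly varying weights, and takes $O(n(n+|E|))$ steps for $n$ vertices and $|E|$ edges (Theorem~\ref{t:graded}). For constant weights the condition is sufficient.
\item We give a signed version of this condition that is exact for time-varying consensus networks (Theorem~\ref{t:signed}). We also characterize strong structural controllability of undirected consensus networks with constant weights (Theorem~\ref{t:consensus}).
\item We prove that, for constant weights, strong targeted controllability is as hard as deciding that a system of polynomial equations has no real solution (Theorem~\ref{t:hard}). One construction gives this for \emph{every} class of matrices between the Laplacians and the qualitative class.
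\item We deduce that the property can hold for all rational weights and fail for real ones, and that the smallest possible rank of the controllability matrix is hard to approximate within a factor $n^{1-\varepsilon}$.
\end{enumerate}

Section II collects preliminaries and Section III states the problem. Section IV introduces the new color change rule, and Section V treats consensus networks. Section VI contains the hardness theorem for constant weights. Section VII concludes the paper.

\section{Preliminaries}

For a vector $x$ and an index set $C$, the corresponding subvector is $x_C$. We say that $x$ is supported in $C$ if all its other entries vanish. The unit vectors are denoted by $e_v$. The relative degree of a nonzero rational function is the degree of its denominator minus that of its numerator.

\subsection{Graphs and Classes of Matrices}

Throughout, $\G=(V,E)$ is a directed graph without loops on $n$ vertices. It is undirected if $E$ is symmetric. We write $N(v)=\{w\mid (v,w)\in E\}$ for the set of out-neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. The \emph{qualitative class} of $\G$ is
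\[
\Q(\G)=\{A\in\R^{n\times n}\mid \text{for } v\ne w:\ A_{wv}\neq0 \text{ iff } (v,w)\in E\}.
\]
We call $A_{wv}$ the weight of $(v,w)$. A matrix in $\Q(\G)$ is \emph{reciprocal} if $(v,w)$ and $(w,v)$ have the same weight whenever both are edges. Both $\Q(\G)$ and its subclass of reciprocal matrices are colored qualitative classes in the sense of \cite{JTBC}.

Let $\Q_+(\G)$ consist of the matrices in $\Q(\G)$ with positive weights, and $\Lap(\G)$ of the reciprocal matrices in $\Q_+(\G)$ with zero row sums. For undirected $\G$, the elements of $\Lap(\G)$ are exactly the negatives of the weighted Laplacians.

\subsection{Zero Forcing Sets and Forts}

In the classical color change rule \cite{AIM}, a black vertex with exactly one white out-neighbor makes that neighbor black. A set of black vertices from which all of $V$ becomes black is a \emph{zero forcing set}. A \emph{fort} \cite{FH} is a nonempty set $F\subseteq V$ such that no vertex outside $F$ has exactly one out-neighbor in $F$. A white fort remains white, and the vertices that are white when the process stops, if any, form a fort. Hence a set is a zero forcing set if and only if it meets every fort.

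\subsection{The Theory of the Reals}

The class $\exists\R$ consists of the decision problems that reduce in polynomial time to real solvability of systems of polynomial equations and inequalities with integer coefficients. Their complements form the class $\forall\R$. We have $\mathrm{NP}\subseteq\exists\R$, and solvability of equations alone is $\exists\R$-complete \cite{SS}.

Write each equation with nonnegative coefficients on both sides, build the coefficients from their binary expansions, and introduce a variable for every intermediate sum and product. This shows that solvability remains $\exists\R$-complete for systems $\Sigma$ in variables $\xi_0,\ldots,\xi_r$ that consist of $\xi_0=0$, $\xi_1=1$ and equations of the form
\begin{equation}\label{e:normal}
\xi_i\xi_j+\xi_k=\xi_l .
\end{equation}

\section{Problem Formulation}

Let $V_L,V_T\subseteq V$ be nonempty sets of \emph{leaders} and \emph{targets}, let $B$ have the columns $e_v$, $v\in V_L$, and fix $t_f>0$. The system
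\begin{equation}\label{e:system}
\dot x(t)=A(t)x(t)+Bu(t),\qquad 0\le t\le t_f,
\end{equation}
is \emph{target controllable} if, from every initial state, $x_{V_T}(t_f)$ can be given any value by a suitable input.

\begin{defn}
Let $\Q'\subseteq\Q(\G)$. The triple $(\G;V_L;V_T)$ is \emph{controllable with respect to $\Q'$} if \eqref{e:system} is target controllable for every constant $A\in\Q'$. It is \emph{TV-controllable with respect to $\Q'$} if \eqref{e:system} is target controllable for every $C^\infty$ function $A:[0,t_f]\to\Q'$.
\end{defn}

Controllability with respect to $\Q(\G)$ is the strong targeted controllability of \cite{MCT}. For $V_T=V$ it is strong structural controllability. In the time-varying notion the weights are nonzero at all times, including $t_f$.

Our problem is to describe these properties in terms of $\G$, $V_L$ and $V_T$. The Hautus test does not apply to targets, so we work with the adjoint equation instead. With $a(\tau)=A(t_f-\tau)$ it reads
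\begin{equation}\label{e:adjoint}
y_v'-a_{vv}y_v=\sum_{w\in N(v)}a_{wv}y_w,\qquad v\in V.
\end{equation}
A \emph{witness} is a solution $y$ on $[0,t_f]$ such that $y_{V_L}\equiv0$ and $y(0)$ is nonzero and supported in $V_T$.

For constant $A$ and $z\in\R^n$, the vector $\hat y=(sI-A^T)^{-1}z$ of rational functions is the unique solution of
\begin{equation}\label{e:laplace}
(s-A_{vv})\hat y_v=z_v+\sum_{w\in N(v)}A_{wv}\hat y_w,\qquad v\in V.
\end{equation}
We call $\hat y$ a \emph{rational witness} if $\hat y_{V_L}=0$ and $z$ is nonzero and supported in $V_T$.

\begin{lem}\label{l:dual}
The system \eqref{e:system} is target controllable if and only if it has no witness. For constant $A$, this holds if and only if it has no rational witness.
\end{lem}

The standard proof is included in the Appendix.

\section{Graded Forcing Sets}

Classical zero forcing records whether an entry of $y$ vanishes. We will record \emph{to which order} it vanishes at $\tau=0$.

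\subsection{Gradings and the Color Change Rule}

A \emph{grading} is a function $h:V\to\{0,1,2,\ldots\}\cup\{\infty\}$ with $h=\infty$ on $V_L$ and $h\ge1$ outside $V_T$. We call $h(v)$ the \emph{level} of $v$, and think of level $0$ as white and of level $\infty$ as black. For $v\in V$ define $h_v$ on $N[v]$ by
\[
h_v(v)=h(v)-1,\qquad h_v(w)=h(w)\quad\text{for }w\in N(v).
\]

\begin{defn}
A vertex $v$ with $h(v)\ge1$ \emph{forces} $w\in N[v]$ if the minimum of $h_v$ is finite and is attained only at $w$. A grading is \emph{balanced} if no vertex forces. An \emph{obstruction} is a balanced grading with a vertex of level $0$.
\end{defn}

The \emph{graded color change rule} starts from the smallest grading, which is $\infty$ on $V_L$, $0$ on $V_T\setminus V_L$, and $1$ elsewhere. As long as some $v$ forces some $w$, the level of $w$ is raised by one. If it reaches $n$, it is replaced by $\infty$. The result is the \emph{derived grading}. We call $V_L$ a \emph{graded forcing set for $V_T$} if the derived grading has no vertex of level $0$.

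Requiring minima to be attained twice, and repairing violations monotonically, are familiar ideas in tropical algebra. The closest instance known to us is Grigoriev's algorithm for tropical linear differential equations \cite{Gri}.

\begin{lem}\label{l:rule}
The derived grading does not depend on the order of the forces, and can be computed in $O(n(n+|E|))$ steps. The set $V_L$ is a graded forcing set for $V_T$ if and only if there is no obstruction.
\end{lem}
\begin{IEEEproof}
Let $g$ be a balanced grading whose finite levels are less than $n$. We claim that $h\le g$ throughout the process. This holds initially. Suppose that $h\le g$ and that $v$ forces $w$ in $h$. If $g(w)=h(w)$, then $v$ also forces $w$ in $g$, which is impossible. Thus $g(w)\ge h(w)+1$, and $g(w)=\infty$ if $h(w)+1=n$. This proves the claim. Any derived grading can serve as $g$, so any two derived gradings coincide.

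A derived grading with a vertex of level $0$ is an obstruction. Conversely, let $g$ be an obstruction, and let $j$ be the smallest nonnegative integer that is not a level of $g$, so that $1\le j\le n$. Replace all levels above $j$ by $\infty$, and consider a vertex $v$ with $g(v)\ge1$. If $\min g_v<j$, the minimizers of $g_v$ have level at most $j$, hence less than $j$, and the set of minimizers is unchanged. If $\min g_v\ge j$, all vertices of $N[v]$ receive level $\infty$. The new grading is therefore an obstruction with finite levels less than $n$. By the claim, the derived grading has a vertex of level $0$.

For the running time, keep for each $v$ the elements of $N[v]$ in buckets according to $h_v$, with a pointer to the lowest nonempty bucket. Also keep a list of the vertices that force. Each level is raised at most $n$ times, and raising $w$ moves one element for $w$ and one for each in-neighbor of $w$. Each pointer only moves upward, $O(n)$ times in total.
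\end{IEEEproof}

\begin{ex}\label{ex:rule}
Let $V_L=\{1,2\}$ and $V_T=\{8\}$, with edges $(1,3)$, $(1,4)$, $(2,3)$, $(2,5)$, $(4,5)$, $(3,6)$, $(3,7)$, $(5,6)$, $(6,8)$, $(7,8)$. No classical force is possible. Neither leader has a unique shortest path to the target, so the test of \cite{Shali} is inconclusive as well.

Under the graded rule, the vertices $3,4,5$ force themselves up to the levels $2,3,2$. Then $1$ forces $3$ to level $3$, after which $2$ forces $5$ to level $3$. Next $5$ forces $6$ to level $2$, and $6$ forces $8$ to level $1$. Thus $V_L$ is a graded forcing set for $V_T$.
\end{ex}

\subsection{Graded Forcing Sets and Controllability}

We now come to the main result of this section.

\begin{thm}\label{t:graded}
The following are equivalent.
\begin{enumerate}
\item $V_L$ is a graded forcing set for $V_T$.
\item $(\G;V_L;V_T)$ is TV-controllable with respect to $\Q(\G)$.
\item The system \eqref{e:system} is target controllable for every polynomial matrix $A(t)$ that is a reciprocal element of $\Q(\G)$ for all $t\in\R$.
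\end{enumerate}
\end{thm}
\begin{IEEEproof}
Suppose that 2) fails, and let $y$ be a witness. Define the order of a smooth function as the index of its first nonzero Taylor coefficient at $0$, or as $\infty$ if there is none. Let $h(v)$ be the order of $y_v$. Then $h$ is a grading with a vertex of level $0$. If $h(v)\ge1$, the left-hand side of \eqref{e:adjoint} has order $h(v)-1$, and $a_{wv}y_w$ has order $h(w)$ because $a_{wv}(0)\ne0$. The smallest of these orders, if finite, must occur at least twice. Hence $h$ is an obstruction, and 1) fails by Lemma~\ref{l:rule}. So 1) implies 2), and clearly 2) implies 3).

Now suppose that 1) fails, and let $h$ be an obstruction. We construct weights for which
\[
y_v(\tau)=\tau^{h(v)},\qquad \tau^\infty:=0,
\]
is a witness. Put $N^-(v)=\{w\in N(v)\mid h(w)<h(v)\}$, and call the edges $(v,w)$ with $w\in N^-(v)$ \emph{descending}. We first choose their weights, as polynomials without real zeros, such that
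\begin{equation}\label{e:descending}
y_v'=\sum_{w\in N^-(v)}a_{wv}y_w,\qquad v\in V.
\end{equation}
If $N^-(v)=\emptyset$, then $h(v)\in\{0,\infty\}$, since otherwise $v$ would force itself. In this case \eqref{e:descending} holds. If $N^-(v)\neq\emptyset$, let $\mu$ be its smallest level. There are two cases.
\begin{itemize}
\item[(i)] Only one $w\in N^-(v)$ has level $\mu$. Since $v$ does not force $w$, we have $h(v)=\mu+1$ and so $N^-(v)=\{w\}$. Take $a_{wv}=h(v)$.
\item[(ii)] Two distinct $w_1,w_2\in N^-(v)$ have level $\mu$. Give the other descending edges leaving $v$ the weight $1$, and define the polynomial
\[
q=\tau^{-\mu}\Big(y_v'-\sum_{w\in N^-(v)\setminus\{w_1,w_2\}}y_w\Big).
\]
Take $a_{w_1v}=1+q+q^2$ and $a_{w_2v}=-1-q^2$. These have no real zeros, and their sum is $q$.
\end{itemize}
In both cases \eqref{e:descending} holds.

Two opposite edges cannot both be descending. Give each edge that is opposite to a descending edge the weight of that edge, and all remaining edges the weight $1$. Finally put $a_{vv}=0$ if $h(v)=\infty$, and otherwise
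\[
a_{vv}=-\sum_{w\in N(v)\setminus N^-(v)}a_{wv}\,\tau^{h(w)-h(v)},
\]
which is a polynomial. Then \eqref{e:adjoint} reduces to \eqref{e:descending}. Thus $y$ is a witness for $A(t)=a(t_f-t)$, and 3) fails.
\end{IEEEproof}

\begin{col}\label{c:suff}
If $V_L$ is a graded forcing set for $V_T$, then $(\G;V_L;V_T)$ is controllable with respect to $\Q(\G)$.
\end{col}

\begin{remark}\label{r:slow}
If $y(\tau)$ solves \eqref{e:adjoint} for $a(\tau)$, then $y(\varepsilon\tau)$ solves it for $\varepsilon a(\varepsilon\tau)$. Hence, when the rule fails, target controllability can be destroyed by weights whose relative variation on $[0,t_f]$ is arbitrarily small.
\end{remark}

\begin{remark}
The vertices of finite level of an obstruction form a fort that avoids $V_L$. Conversely, if $V_T=V$, such a fort gives an obstruction with level $0$ on the fort and $\infty$ elsewhere. So for $V_T=V$ the graded forcing sets are the zero forcing sets.
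\end{remark}

The converse of Corollary~\ref{c:suff} is false.

\begin{ex}\label{ex:path}
Take the undirected path with consecutive vertices $1,2,3,4$, with $V_L=\{2\}$ and $V_T=\{1,3\}$. The levels $0,\infty,0,1$ form an obstruction. However, a rational witness would satisfy
\[
\hat y_1=\frac{z_1}{s-A_{11}},\quad
\hat y_3=\frac{z_3(s-A_{44})}{(s-A_{33})(s-A_{44})-A_{34}A_{43}}
\]
and $A_{12}\hat y_1+A_{32}\hat y_3=0$. For $z_3\ne0$ the second fraction is in lowest terms, so this requires $z_3=z_1=0$. Hence the triple is controllable with respect to $\Q(\G)$.
\end{ex}

Section VI will show that this gap cannot be closed by a better rule, unless complexity classes collapse.

\section{Signed Gradings and Consensus Networks}

With positive weights, two terms can only cancel if their signs differ. In consensus networks, moreover, the diagonal of $A$ is no longer free. We show that only the first restriction affects the answer.

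\subsection{Time-Varying Weights}

For $\sigma:V\to\{-1,1\}$ put $\sigma_v(v)=-\sigma(v)$, and $\sigma_v(w)=\sigma(w)$ for $w\in N(v)$. A \emph{signed obstruction} is a pair $(h,\sigma)$ such that $h$ is a grading with a vertex of level $0$, and $\sigma_v$ takes both values on the minimizers of $h_v$ whenever $h(v)\ge1$ and $\min h_v<\infty$.

\begin{thm}\label{t:signed}
Let $\Lap(\G)\subseteq\Q'\subseteq\Q_+(\G)$. Then $(\G;V_L;V_T)$ is TV-controllable with respect to $\Q'$ if and only if there is no signed obstruction.
\end{thm}
\begin{IEEEproof}
Given a witness $y$, let $h(v)$ be the order of $y_v$, and let $\sigma(v)$ be the sign of its first nonzero Taylor coefficient, or $1$ if there is none. Move all terms of \eqref{e:adjoint} to the right. For $h(v)\ge1$, the terms of lowest finite order have leading coefficients with the signs $\sigma_v(w)$, and these coefficients add up to zero. So $(h,\sigma)$ is a signed obstruction.

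Conversely, let $(h,\sigma)$ be a signed obstruction, and let $F$ be the set of vertices of finite level. We look for a witness with $y_v=\tau^{h(v)}\eta_v(\tau)$ on $F$, $y_v=0$ outside $F$, and $\eta(0)=\sigma_F$. We first define the weights as functions of $(\tau,\eta)$ near $(0,\sigma_F)$.

Suppose that $N^-(v)$ is nonempty with smallest level $\mu$, and consider the equation
\begin{equation}\label{e:signed}
\sum_{w\in N^-(v)}a_{wv}\tau^{h(w)-\mu}\eta_w=h(v)\,\tau^{h(v)-1-\mu}\eta_v,
\end{equation}
with right-hand side $0$ if $h(v)=\infty$. At $(0,\sigma_F)$ only the minimizers of $h_v$ contribute. Since $\sigma_v$ takes both values on them, \eqref{e:signed} has a positive solution $(a_{wv})$ at this point. Keep all these weights constant, except one with $h(w)=\mu$, and solve \eqref{e:signed} for that one. It is analytic and positive near $(0,\sigma_F)$.

Weight the edges that are not descending as in the proof of Theorem~\ref{t:graded}, and choose the diagonal so that the row sums vanish. This gives an analytic function $a(\tau,\eta)$ with values in $\Lap(\G)$. The initial value problem
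\[
\eta_v'=\sum_{w\in (N[v]\cap F)\setminus N^-(v)}a_{wv}(\tau,\eta)\,\tau^{h(w)-h(v)}\eta_w,\quad v\in F,
\]
with $\eta(0)=\sigma_F$, has an analytic right-hand side. It therefore has a smooth solution on some interval $[0,\delta]$.

As before, $N^-(v)=\emptyset$ implies $h(v)\in\{0,\infty\}$. The product rule and \eqref{e:signed} now show that $y$ solves \eqref{e:adjoint} on $[0,\delta]$ for the matrix $a(\tau,\eta(\tau))$. The scaling of Remark~\ref{r:slow} with $\varepsilon=\delta/t_f$ preserves $\Lap(\G)$ and yields a witness on $[0,t_f]$.
\end{IEEEproof}

\subsection{Controllability of the Full State}

Let $\G$ be undirected. A \emph{signed fort} is a nonzero function $\rho:V\to\{-1,0,1\}$ such that every vertex with $\rho=0$ has a neighbor with $\rho=1$ if and only if it has a neighbor with $\rho=-1$. Sign vectors of this kind are standard in the theory of sign controllability \cite{Tsa,HRS}. The point of the next theorem is that each of them is realized by an eigenvector of a Laplacian.

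\begin{thm}\label{t:consensus}
Let $\G$ be undirected and connected. The following are equivalent, and deciding them is coNP-complete.
\begin{enumerate}
\item No signed fort vanishes on $V_L$.
\item $(\G;V_L;V)$ is TV-controllable with respect to $\Lap(\G)$.
\item $(A,B)$ is controllable for every $A\in\Lap(\G)$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
From a signed obstruction we obtain a signed fort vanishing on $V_L$ by taking $\rho=\sigma$ at finite levels and $\rho=0$ elsewhere. So 1) implies 2) by Theorem~\ref{t:signed}, and 2) implies 3).

Let $\rho$ be a signed fort vanishing on $V_L$. On the edges with $\rho(v)\ne\rho(w)$ choose numbers $\phi_{vw}=-\phi_{wv}$ with the sign of $\rho(v)-\rho(w)$, such that $b_v:=\sum_w\phi_{vw}$ vanishes whenever $\rho(v)=0$. This is possible by the definition of a signed fort, because each of these edges has at most one end with $\rho=0$.

Let $C$ be a component of the subgraph induced by $\rho^{-1}(1)$ or by $\rho^{-1}(-1)$, and let $L_C$ be its Laplacian with unit weights. We have $\rho(v)b_v\ge0$ on $C$. The inequality is strict somewhere, since $\G$ is connected and $C\ne V$. As $M\to\infty$, the matrix $(I-ML_C)^{-1}$ tends to the orthogonal projection onto the constant vectors. Hence for large $M$, and for every $C$, all entries of
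\[
x_C:=(I-ML_C)^{-1}b_C
\]
have the sign of $\rho$ on $C$. Put $x_v=0$ where $\rho(v)=0$.

Define $A\in\Lap(\G)$ by giving an edge $\{v,w\}$ the weight $M$ if $\rho(v)=\rho(w)$, and $\phi_{vw}/(x_v-x_w)>0$ otherwise. For $v\in C$ we get $(Ax)_v=-M(L_Cx_C)_v-b_v=-x_v$. For $\rho(v)=0$ we get $(Ax)_v=-b_v=0$. Thus $x$ is an eigenvector of $A=A^T$ that vanishes on $V_L$, and 3) fails.

Condition 1) is clearly in coNP. For hardness we use the NP-complete set splitting problem \cite{GJ}: given nonempty subsets of $\{1,\ldots,k\}$, $k\ge2$, give the elements signs so that each subset contains both signs. Take pairwise nonadjacent followers $i,i'$ for $1\le i\le k$. Add one leader for each of the following neighborhoods: $\{i,i'\}$ for all $i$, $\{i,j,j'\}$ for all $i\ne j$, and each given subset. This graph is connected.

For a signed fort vanishing on the leaders, the first family gives $\rho(i')=-\rho(i)$. The second then shows that all $\rho(i)$ are nonzero, and the third that $\rho$ is a splitting. Conversely, a splitting extends to such a fort by $\rho(i')=-\rho(i)$.
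\end{IEEEproof}

For example, take the cycle on six vertices and make every second vertex a leader. The leaders are not a zero forcing set. Still, condition 1) holds, since three followers cannot have pairwise opposite signs.

\section{Targeted Controllability with Constant Weights}

In Example~\ref{ex:path}, controllability was decided by comparing rational functions. We now show that such comparisons can express arbitrary polynomial equations.

\begin{thm}\label{t:hard}
Deciding whether $(\G;V_L;V_T)$ is controllable with respect to $\Q(\G)$ is $\forall\R$-complete in each of the following cases:
\begin{enumerate}
\item $\G$ is undirected and connected, and $|V_T|=2$;
\item $|V_L|=1$ and $|V_T|=2$;
\item $|V_L|=|V_T|=1$.
\end{enumerate}
In cases 1) and 2), the problem is also $\forall\R$-complete for $\Lap(\G)$, and it is $\forall\R$-hard for every choice of classes $\Q'(\G)$ with $\Lap(\G)\subseteq\Q'(\G)\subseteq\Q(\G)$.
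\end{thm}

The last statement covers symmetric weights, positive weights, and the distance-information preserving matrices of \cite{WCT}. For positive weights the number of targets is optimal. Indeed, a single target is then controllable if and only if it can be reached from a leader, because the contributions of shortest paths cannot cancel.

\subsection{From Equations to Linear Dependencies}

A \emph{configuration} is a finite set of symbols, each of degree $0$, $1$ or $2$, with a list of \emph{relations} $(a;K)$. Here $a$ is a symbol and $K$ is a set of other symbols. A \emph{realization} assigns to each symbol $a$ a monic real polynomial $f_a(s)$ of the given degree, such that
\[
f_a\in\operatorname{span}_\R\{f_b\mid b\in K\}\quad\text{for every relation }(a;K).
\]

Let $\Sigma$ be a system as in Section II-C. Its configuration has the following symbols:
\begin{itemize}
\item one symbol $\iota$ of degree $0$;
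\item symbols $m_0,\ldots,m_r$ of degree $1$;
\item symbols of degree $2$, namely $O$, $U$, then $P_i,D_i,Z_i$ for $0\le i\le r$, and one symbol $R$ for each equation \eqref{e:normal}.
\end{itemize}
The relations are $(\iota;m_0,m_1)$ and $(m_0;O,U)$, together with
\[
\begin{array}{lll}
(P_i;U,\iota), & (D_i;P_i,m_0), & (Z_i;P_i,m_0),\\
(P_i;O,m_i), & (D_i;O,m_1), & (Z_i;O,\iota)
\end{array}
\]
for each $i$, and
\[
(R;D_i,\iota),\qquad (R;Z_k,m_j),\qquad (R;P_l,m_0)
\]
for each equation $\xi_i\xi_j+\xi_k=\xi_l$. This is a version of von Staudt's constructions, which also underlie Mn\"ev's universality theorem \cite{Mnev}.

\begin{lem}\label{l:config}
In every realization, with $f_{m_i}=s+\mu_i$, we have $\mu_0\ne\mu_1$, and $\xi_i=(\mu_i-\mu_0)/(\mu_1-\mu_0)$ solves $\Sigma$. Conversely, if $\Sigma$ is solvable, there are realizations in which all linear polynomials are arbitrarily close to $s$ and all quadratic ones are arbitrarily close to $s^2-1$.
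\end{lem}
\begin{IEEEproof}
Identify $s^2+ps+q$ with the point $(p,q)$. For symbols $P,P'$ of degree $2$, the relation $(P;P',\iota)$ says that $P$ lies on the vertical line through $P'$. The relation $(P;P',m_i)$ says that $P$ lies on the line through $P'$ with slope $\mu_i$.

The first two relations give $\mu_0\ne\mu_1$ and $U-O=\lambda(1,\mu_0)$ with $\lambda\ne0$. Move the origin to $O$ and pass to the coordinates
\[
X=p/\lambda,\qquad Y=(q-\mu_0p)/(\lambda(\mu_1-\mu_0)).
\]
Vertical lines stay vertical, the slope $\mu_i$ becomes $\xi_i$, and $U=(1,0)$. Also $\xi_0=0$ and $\xi_1=1$. The relations now give, in turn,
\[
P_i=(1,\xi_i),\qquad D_i=(\xi_i,\xi_i),\qquad Z_i=(0,\xi_i).
\]
The first two relations for $R$ give $R=(\xi_i,\xi_i\xi_j+\xi_k)$, and the third is then \eqref{e:normal}.

Conversely, given a solution, take $O=(0,0)$, $U=(1,0)$ and the points just listed. For $\varepsilon\ne0$ put $f_\iota=1$ and $f_{m_i}=s+\varepsilon\xi_i$, and represent the point $(X,Y)$ by $s^2-1+\varepsilon Xs+\varepsilon^2Y$. All relations hold, and $\varepsilon$ can be arbitrarily small.
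\end{IEEEproof}

We will represent each symbol by a path on three vertices. The next lemma, an instance of the classical link between Jacobi matrices and the Euclidean algorithm, lets all these paths have the same characteristic polynomial
\[
\chi=(s-1)(s^2-1)-s .
\]

\begin{lem}\label{l:jacobi}
Let $f$ be $1$, or monic linear and sufficiently close to $s$, or monic quadratic and sufficiently close to $s^2-1$. Then there are $\alpha_0,\alpha_1,\alpha_2\in\R$ and $\beta_1,\beta_2>0$ such that
\[
\pi_0=1,\qquad \pi_1=s-\alpha_0,\qquad \pi_2=(s-\alpha_1)\pi_1-\beta_1
\]
satisfy $(s-\alpha_2)\pi_2-\beta_2\pi_1=\chi$ and $\pi_{\deg f}=f$.
\end{lem}
\begin{IEEEproof}
The values $\alpha_0=\alpha_1=0$ and $\alpha_2=\beta_1=\beta_2=1$ work for $f=1$, $s$ and $s^2-1$. If $f$ is quadratic, put $\pi_2=f$, and obtain $\alpha_2$, $\beta_2$ and $\pi_1$ by dividing $\chi$ by $\pi_2$. If $f$ is linear, put $\pi_1=f$, $\alpha_2=1$, $\beta_2=1/f(1)$ and $\pi_2=(\chi+\beta_2f)/(s-1)$. This is a polynomial since $\chi(1)=-1$. In both cases obtain $\alpha_1$ and $\beta_1$ by dividing $\pi_2$ by $\pi_1$. All parameters depend continuously on $f$, so $\beta_1$ and $\beta_2$ are close to $1$.
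\end{IEEEproof}

\subsection{From Linear Dependencies to a Graph}

Let $T$ be the tree with a center $c$ and, for each symbol $a$, a path with consecutive vertices $(a,0)$, $(a,1)$, $(a,2)$, $c$. Write $[a]=(a,\deg a)$. We introduce \emph{constraints} $(v;W)$, with $v$ a vertex of $T$ and $W$ a set of other vertices of $T$:
\begin{itemize}
\item $([a];\{[b]\mid b\in K\})$ for each relation $(a;K)$;
\item $((a,0);\{(\iota,0)\})$ for each symbol $a\ne\iota$.
\end{itemize}
The undirected graph $\G_\Sigma$ consists of $T$, a disjoint copy $T'$ whose vertices carry a prime, and the following pairwise nonadjacent leaders:
\begin{itemize}
\item for each vertex $v$ of $T$, a \emph{twin leader} with neighborhood $\{v,v'\}$;
\item for each constraint $(v;W)$, two \emph{constraint leaders} with neighborhoods $\{v\}\cup W\cup W'$ and $\{v'\}\cup W\cup W'$.
\end{itemize}
The targets are $c$ and $c'$. The graph is connected and can be constructed in polynomial time.

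\begin{lem}\label{l:sound}
If some $A\in\Q(\G_\Sigma)$ has a rational witness, then $\Sigma$ has a solution in the field generated by the diagonal entries of $A$.
\end{lem}
\begin{IEEEproof}
At a leader $\ell$, equation \eqref{e:laplace} reads $\sum_{w\in N(\ell)}A_{w\ell}\hat y_w=0$, with all coefficients nonzero. The twin leaders therefore show that each $\hat y_{v'}$ is a nonzero constant times $\hat y_v$. The constraint leaders then give
\begin{equation}\label{e:span}
\hat y_v\in\operatorname{span}_\R\{\hat y_w\mid w\in W\}
\end{equation}
for every constraint $(v;W)$. Since $z=\lim_{s\to\infty}s\hat y(s)$ is nonzero, $\hat y_c$ and $\hat y_{c'}$ are not both zero. Hence $\hat y_c\ne0$.

Apply \eqref{e:laplace} successively at $(a,0)$, $(a,1)$ and $(a,2)$, using that $\hat y$ vanishes at the leaders. We find that $\hat y_{(a,1)}$, $\hat y_{(a,2)}$ and $\hat y_c$ are equal to $\hat y_{(a,0)}$ times real polynomials of degree exactly $1$, $2$ and $3$, respectively. In particular $\hat y_{(a,0)}\ne0$. By \eqref{e:span}, it is a nonzero constant times $\hat y_{(\iota,0)}$.

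Consequently $\hat y_{[a]}/\hat y_{(\iota,0)}$ is a nonzero constant times a monic polynomial $f_a$ of degree $\deg a$. By \eqref{e:span} these polynomials form a realization. Moreover $f_{m_i}=s-A_{vv}$ with $v=(m_i,0)$. Now apply Lemma~\ref{l:config}.
\end{IEEEproof}

\begin{lem}\label{l:complete}
If $\Sigma$ has a real solution, then some $A\in\Lap(\G_\Sigma)$ has a rational witness with $z=e_c-e_{c'}$.
\end{lem}
\begin{IEEEproof}
We choose the weights first in the trees, then at the constraint leaders, and finally at the twin leaders.

By Lemma~\ref{l:config} there is a realization such that Lemma~\ref{l:jacobi} applies to every $f_a$. Define a symmetric matrix $J\in\Q_+(T)$ as follows. On the path of $a$, use the parameters of $f_a$: the diagonal entry at $(a,j)$ is $\alpha_j$, and the three edges, starting from $(a,0)$, have the weights $\sqrt{\beta_1}$, $\sqrt{\beta_2}$ and $1$. Put $J_{cc}=0$ and $g=(sI-J)^{-1}e_c$. The equations at $(a,0)$, $(a,1)$ and $(a,2)$ give
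\[
g_{(a,1)}=\frac{\pi_1g_{(a,0)}}{\sqrt{\beta_1}},\quad
g_{(a,2)}=\frac{\pi_2g_{(a,0)}}{\sqrt{\beta_1\beta_2}},\quad
g_c=\frac{\chi g_{(a,0)}}{\sqrt{\beta_1\beta_2}}.
\]
So $g_{(a,0)}$ is a positive multiple of $g_c/\chi$, and $g_{[a]}$ is a positive multiple of $f_ag_c/\chi$. Hence for every constraint $(v;W)$ there are real numbers $\gamma_w$ with $g_v=\sum_{w\in W}\gamma_wg_w$. We give both $T$ and $T'$ the edge weights of $J$.

Let $\tilde g$ equal $g$ on $T$, $-g$ on $T'$, and $0$ at the leaders. For a constraint $(v;W)$ choose $\kappa>\max|\gamma_w|$. At its first leader, give the edges to $v$, $w$ and $w'$ the weights $1$, $\kappa$ and $\kappa+\gamma_w$, for $w\in W$. At its second leader use the same weights with $T$ and $T'$ interchanged. At both leaders, the weighted sum of $\tilde g$ over the neighbors is zero.

Let $d_v$ be the sum of the weights chosen so far at a vertex $v$ of $T$. By symmetry, the sum at $v'$ is the same. Choose $M$ so large that $\omega_v=M-J_{vv}-d_v$ is positive for all $v$, and give both edges of the twin leader of $v$ the weight $\omega_v$. The weighted sum of $\tilde g$ vanishes at this leader too.

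Let $A\in\Lap(\G_\Sigma)$ have these weights. Its diagonal entries at $v$ and $v'$ are $-d_v-\omega_v=J_{vv}-M$. So its principal submatrices on $T$ and on $T'$ both equal $J-MI$. It follows that $(sI-A)\tilde g(s+M)=e_c-e_{c'}$. Since $A=A^T$, the vector $\tilde g(s+M)$ is the required witness.
\end{IEEEproof}

\subsection{One Leader and One Target}

\begin{IEEEproof}[Proof of Theorem~\ref{t:hard}]
Controllability fails if and only if there are a matrix $A$ in the class and vectors $z^0,\ldots,z^{n-1}$ with $z^0\neq0$ supported in $V_T$, $z^{k+1}=A^Tz^k$ and $B^Tz^k=0$. For $\Q(\G)$ and $\Lap(\G)$ this is a system of polynomial equations and inequalities of polynomial size. So these problems are in $\forall\R$.

For hardness, we construct in each case a triple that is controllable if and only if $\Sigma$ is unsolvable. In case 1) we take $\G_\Sigma$. By Lemmas~\ref{l:dual}, \ref{l:sound} and \ref{l:complete}, this works for all the classes at once.

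For case 2), let $\G_\Sigma$ have $n$ vertices and leaders $\ell_1,\ell_2,\ldots$. Add a vertex $\ell_0$, which becomes the only leader. For each $i\ge1$ add a directed path from $\ell_0$ to $\ell_i$ with $in$ new interior vertices.

Consider any matrix in the qualitative class of the new graph, and any $z$ supported in $\{c,c'\}$. No edge leaves $\G_\Sigma$, so the restriction of $\hat y$ to $\G_\Sigma$ solves \eqref{e:laplace} for the corresponding principal submatrix. In particular, each nonzero $\hat y_{\ell_i}$ has relative degree between $1$ and $n$. Applying \eqref{e:laplace} along the paths gives
\[
(s-A_{\ell_0\ell_0})\hat y_{\ell_0}=\sum_{i\ge1}\frac{\hat y_{\ell_i}}{p_i},
\]
where $p_i$ is a polynomial of degree exactly $in$. If the $i$th term is nonzero, its relative degree lies between $in+1$ and $(i+1)n$. These ranges are disjoint, so $\hat y_{\ell_0}=0$ if and only if all $\hat y_{\ell_i}$ vanish. A rational witness for the new graph thus restricts to one for $\G_\Sigma$, and then $\Sigma$ is solvable.

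Conversely, extend the weights of Lemma~\ref{l:complete} by ones, and the witness by zeros. Restoring zero row sums changes the old matrix only at the diagonal entries of the $\ell_i$, where the witness vanishes. So we obtain a rational witness for a matrix in the class $\Lap$ of the new graph.

For case 3), add to the graph of case 2) a vertex $c_0$, which becomes the only target, and the edges $(c,c_0)$ and $(c',c_0)$. For $z=e_{c_0}$ we have $\hat y_{c_0}=1/(s-A_{c_0c_0})$. On the other vertices, $\hat y/\hat y_{c_0}$ solves \eqref{e:laplace} for the graph of case 2), with $z=A_{c_0c}e_c+A_{c_0c'}e_{c'}$. Hence a rational witness gives one for case 2). Conversely, if $\Sigma$ is solvable, give the two new edges the weights $1$ and $-1$.
\end{IEEEproof}

\subsection{Consequences for Graph-Theoretic Conditions}

A graph-theoretic condition typically provides a certificate, such as a list of forces and edge operations, or a forbidden substructure. Call certificates \emph{efficient} if they have polynomial size and can be checked in polynomial time.

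\begin{col}
Consider any of the problems in Theorem~\ref{t:hard}. If controllability is characterized by efficient certificates, then $\mathrm{NP}=\mathrm{coNP}=\exists\R$. If its failure is characterized by efficient certificates, then $\mathrm{NP}=\exists\R$.
\end{col}
\begin{IEEEproof}
In the first case $\mathrm{coNP}\subseteq\forall\R\subseteq\mathrm{NP}$, and taking complements gives $\mathrm{NP}\subseteq\exists\R\subseteq\mathrm{coNP}$. In the second case $\exists\R\subseteq\mathrm{NP}$.
\end{IEEEproof}

The next consequence needs no complexity assumption. It shows that an exact condition has to distinguish the real from the rational numbers.

\begin{col}
There is an undirected graph $\G$ with a leader set and two targets such that \eqref{e:system} is target controllable for every constant $A\in\Q(\G)$ with rational entries, but not for every constant $A\in\Lap(\G)$.
\end{col}
\begin{IEEEproof}
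Apply Lemmas~\ref{l:sound} and \ref{l:complete} to the equations $\xi_1\xi_1+\xi_1=\xi_2$ and $\xi_3\xi_3+\xi_0=\xi_2$, which say that $\xi_3^2=2$.
\end{IEEEproof}

Finally, let $\gamma$ be the smallest rank of $[B\ AB\ \cdots\ A^{n-1}B]$ as $A$ ranges over a class. This is the quantity bounded in \cite{YAE,YSAK} for Laplacians. By Theorem~\ref{t:consensus} it is NP-hard to compute in that setting. For the qualitative class we can say much more.

\begin{col}
Let $0<\varepsilon<1$. Approximating $\gamma$ for the class $\Q(\G)$ within a factor $n^{1-\varepsilon}$ is $\exists\R$-hard, even with one leader.
\end{col}
\begin{IEEEproof}
Take an instance of case 3) with $n_0$ vertices. Attach a directed path that starts at $c_0$ and has $M=n_0^{\lceil2/\varepsilon\rceil}$ new vertices. The rank of the controllability matrix is the dimension of the real span of the entries of $(sI-A)^{-1}B$, and the entry at $c_0$ is not affected by the path.

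If $\Sigma$ is solvable, this entry vanishes for some $A$. Then all entries on the path vanish too, and $\gamma\le n_0$. Otherwise the entry is nonzero for all $A$. The entries on the path then have distinct relative degrees, and $\gamma>M$. Since $M^\varepsilon\ge n_0^2\ge 2n_0$, we have $M/n_0>(M+n_0)^{1-\varepsilon}$.
\end{IEEEproof}

\section{Conclusion}

We have determined how far strong targeted controllability can be read from the network graph. For smoothly varying weights, a graded color change rule decides it in polynomial time, and signed gradings give an exact condition for consensus networks. For constant weights the rule is still sufficient, but the exact problem is $\forall\R$-complete. This also applies to targeted controllability on colored graphs, where it occurs already if all colors are distinct. For the full state of an undirected consensus network, on the other hand, signed forts give an exact condition with constant weights as well.

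Several questions remain. Our undirected construction uses many leaders, and we do not know the complexity for undirected graphs with a single leader. We also have no analogue of Theorem~\ref{t:consensus} for directed Laplacians, whose eigenvalues may be complex. Finally, Theorem~\ref{t:graded} uses smoothness at the final time, and it would be interesting to treat weights that are merely continuous.

\appendix[Proof of Lemma~\ref{l:dual}]
\begin{IEEEproof}
Let $\Phi$ be the transition matrix of $A$. The system is target controllable if and only if the $V_T$-parts of the vectors $\int_0^{t_f}\Phi(t_f,t)Bu(t)\,dt$ fill the whole space. This fails if and only if some nonzero $z$ supported in $V_T$ satisfies $z^T\Phi(t_f,t)B=0$ on $[0,t_f]$. The function $y(\tau)=\Phi(t_f,t_f-\tau)^Tz$ is the solution of \eqref{e:adjoint} with $y(0)=z$, and the last condition says that $y_{V_L}\equiv0$.

For constant $A$, the solution $y(\tau)=e^{A^T\tau}z$ is analytic and has Laplace transform $\hat y$. Hence an entry of $y$ vanishes on $[0,t_f]$ if and only if the same entry of $\hat y$ is zero.
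\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{Lin} C.-T. Lin, ``Structural controllability,'' \emph{IEEE Trans. Autom. Control}, vol.~19, 1974.
\bibitem{MY} H. Mayeda and T. Yamada, ``Strong structural controllability,'' \emph{SIAM J. Control Optim.}, vol.~17, 1979.
\bibitem{MZC} N. Monshizadeh, S. Zhang, and M. K. Camlibel, ``Zero forcing sets and controllability of dynamical systems defined on graphs,'' \emph{IEEE Trans. Autom. Control}, vol.~59, 2014.
\bibitem{Gao} J. Gao, Y.-Y. Liu, R. M. D'Souza, and A.-L. Barab\'asi, ``Target control of complex networks,'' \emph{Nature Commun.}, vol.~5, 2014.
\bibitem{MCT} N. Monshizadeh, M. K. Camlibel, and H. L. Trentelman, ``Strong targeted controllability of dynamical networks,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2015.
\bibitem{WCT} H. J. van Waarde, M. K. Camlibel, and H. L. Trentelman, ``A distance-based approach to strong target control of dynamical networks,'' \emph{IEEE Trans. Autom. Control}, vol.~62, 2017.
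\bibitem{Shali} B. M. Shali, H. J. van Waarde, M. K. Camlibel, and H. L. Trentelman, ``Properties of pattern matrices with applications to structured systems,'' arXiv:2011.12158.
\bibitem{JTBC} J. Jia, H. L. Trentelman, W. Baar, and M. K. Camlibel, ``Strong structural controllability of systems on colored graphs,'' arXiv:1810.05580.
\bibitem{ZCC} S. Zhang, M. Cao, and M. K. Camlibel, ``Upper and lower bounds for controllable subspaces of networks of diffusively coupled agents,'' \emph{IEEE Trans. Autom. Control}, vol.~59, 2014.
\bibitem{YAE} A. Y. Yaz{\i}c{\i}o\u{g}lu, W. Abbas, and M. Egerstedt, ``Graph distances and controllability of networks,'' arXiv:1608.04309.
\bibitem{YSAK} Y. Yaz{\i}c{\i}o\u{g}lu, M. Shabbir, W. Abbas, and X. Koutsoukos, ``Strong structural controllability of diffusively coupled networks: Comparison of bounds based on distances and zero forcing,'' arXiv:2008.07495.
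\bibitem{Tsa} M. J. Tsatsomeros, ``Sign controllability: Sign patterns that require complete controllability,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~19, 1998.
\bibitem{HRS} C. Hartung, G. Reissig, and F. Svaricek, ``Characterization of sign controllability for linear systems with real eigenvalues,'' in \emph{Proc. Australian Control Conf.}, 2013.
\bibitem{MHMsigned} S. S. Mousavi, M. Haeri, and M. Mesbahi, ``Strong structural controllability of signed networks,'' arXiv:1908.05732.
\bibitem{RHS} G. Reissig, C. Hartung, and F. Svaricek, ``Strong structural controllability and observability of linear time-varying systems,'' arXiv:1306.1486.
\bibitem{MHMtv} S. S. Mousavi, M. Haeri, and M. Mesbahi, ``Strong structural controllability of networks under time-invariant and time-varying topological perturbations,'' arXiv:1904.09960.
\bibitem{AIM} AIM Minimum Rank -- Special Graphs Work Group, ``Zero forcing sets and the minimum rank of graphs,'' \emph{Linear Algebra Appl.}, vol.~428, 2008.
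\bibitem{FH} C. C. Fast and I. V. Hicks, ``Effects of vertex degrees on the zero-forcing number and propagation time of a graph,'' \emph{Discrete Appl. Math.}, vol.~250, 2018.
\bibitem{SS} M. Schaefer and D. \v{S}tefankovi\v{c}, ``Fixed points, Nash equilibria, and the existential theory of the reals,'' \emph{Theory Comput. Syst.}, vol.~60, 2017.
\bibitem{Gri} D. Grigoriev, ``Tropical differential equations,'' arXiv:1502.08010.
\bibitem{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{Mnev} N. E. Mn\"ev, ``The universality theorems on the classification problem of configuration varieties and convex polytopes varieties,'' in \emph{Lecture Notes in Math.}, vol.~1346, Springer, 1988.
\end{thebibliography}
\end{document}
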